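\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\QM}{\mathrm{QM}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nop}[1]{\mathopen{:}#1\mathclose{:}}

\newtheorem{Defi}{Definition}[section]
\newtheorem{Prop}[Defi]{Proposition}
\newtheorem{Lemma}[Defi]{Lemma}
\newtheorem{Thm}[Defi]{Theorem}

\title[Moving a vertex around the circle]
{Moving a vertex around the circle:\\ an elementary proof of quasimodularity for Feynman-like graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goujard and M\"oller showed that the constant term of a product of derivatives
of Weierstrass functions is a quasimodular form of bounded mixed weight. We give
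a short proof that works with Fourier coefficients alone. It consists of a
summation by parts and a binomial identity, and uses no residues, no Laurent
expansions and no auxiliary ring of functions. It applies to graph sums with an
arbitrary polynomial weight. We also deduce the general form of the theorem,
for quasi-elliptic quasimodular forms, and the quasimodularity of counts of
torus covers with and without Siegel-Veech weight.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Generating functions for branched covers of an elliptic curve are quasimodular
forms. For simple branching this goes back to Dijkgraaf (\cite{Dij}) and
Kaneko-Zagier (\cite{KZ}). Eskin-Okounkov (\cite{EO}) treated all ramification
profiles, and Chen-M\"oller-Zagier (\cite{CMZ}) added Siegel-Veech weights.
Goujard and M\"oller (\cite{GM}) derived all these results from one theorem on
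constant terms, which has since been applied elsewhere, for instance to Hilbert
schemes (\cite{ACCX}, \cite{Moz}). The purpose of this paper is to give a
simpler proof of that theorem.

Let $q=e^{2\pi i\tau}$ and $\zeta_j=e^{2\pi i z_j}$, and fix real numbers
$y_1,\dots,y_n$ that are pairwise distinct modulo~$\ZZ$. Suppose that
$f(z_1,\dots,z_n;\tau)$ is $1$-periodic in each $z_j$ and has poles only where
some $z_i-z_j$ with $i\neq j$ lies in $\ZZ+\tau\ZZ$. Its \emph{constant term} is
\[
[\zeta^0]_y\,f \;=\;\int_{[0,1]^n} f(x_1+\tau y_1,\dots,x_n+\tau y_n;\tau)\,dx .
\]
The constant terms considered in \cite{GM} correspond to the $n!$ possible
orderings of numbers $y_j\in[0,1)$.

\begin{Thm}[{\cite[Theorem~1.1]{GM}}]\label{thm:wp}
Let $P=\prod_{k=1}^{\ell}\wp^{(m_k)}(z_{i_k}-z_{j_k})$, where $i_k\neq j_k$ and
$m_k\geq0$. Then $[\zeta^0]_y\,P$ is a quasimodular form of mixed weight at most
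$\sum_{k=1}^\ell(m_k+2)$.
\end{Thm}

The general form of the theorem concerns the space $\cQ_n^{(k)}$ of
quasi-elliptic quasimodular forms of weight~$k$, recalled in
Definition~\ref{def:Q}.

\begin{Thm}[{\cite[Theorem~5.8]{GM}}]\label{thm:Q}
For every $f\in\cQ_n^{(k)}$ the constant term $[\zeta^0]_y\,f$ is a quasimodular
form of mixed weight at most~$k$.
\end{Thm}

In \cite{GM} these theorems are used to show that certain sums attached to
graphs are quasimodular. We go in the opposite direction. The graph sums become
easy once \emph{every} polynomial in the widths and heights of the edges is
admitted as a weight.

\begin{Thm}[= Theorem~\ref{thm:graph}]\label{intro:graph}
The graph sum $S(\Gamma,y,\varphi)$ of a graph with edge set~$E$ and polynomial
weight~$\varphi$ is a quasimodular form of mixed weight at most
$\deg\varphi+|E|$.
\end{Thm}

Theorem~\ref{thm:wp} follows by inserting the Fourier series of~$\wp$. The
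graph sum theorems \cite[Theorems~6.1 and~7.3]{GM} are special cases. In
Section~\ref{sec:covers} we recover the results on torus covers as well.

\medskip
Several proofs of the constant term theorem are known. The original one expands
the integrand in an additive basis of quasi-elliptic functions, integrates by
parts, and treats separately the powers of the logarithmic derivative~$Z$ of the
theta function. Oberdieck-Pixton (\cite[Appendix~A]{OP}) multiply by polynomials
in~$Z$ and compute iterated residues. Li-Zhou gave a proof by regularized
integrals (\cite{LZ1}) and residue formulas involving Bernoulli polynomials
(\cite[Section~4]{LZ2}). Hong-Minh and Mozgovoy (\cite[Section~3]{HM}) prove the
theorem for a filtered algebra of quasi-elliptic functions given by generators.
For related sums, Milas and van Ittersum (\cite{MvI}) start from a lattice sum,
as we do. They identify it with a quasi-Jacobi form by induction on the rank and
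then specialize the elliptic variables.

The residue proofs are the shortest of these and the closest to ours. We owe to
them the plan of writing the integrand as a difference and moving one variable
through a full period. To carry out this plan one needs a ring of functions in
several variables in which the difference equation can be solved, the stability
of this ring under residues with control of the weight, and the Laurent
expansions of its generators. Our observation is that the difference equation
can be solved in the weight~$\varphi$ instead, where it is a triviality about
polynomials. All three ingredients then disappear. The only modular input to
Theorem~\ref{intro:graph} is that derivatives of Eisenstein series are
quasimodular.

The same argument proves Theorem~\ref{thm:Q} for all polynomials in~$Z$ and its
derivatives. As $\cQ_n^{(k)}$ is defined by function-theoretic axioms, one still
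has to check that it contains nothing else. This fact is due to Goujard and
M\"oller. We include a short proof in Section~\ref{sec:axioms}, which is needed
for none of the other theorems.

\medskip
The proof of Theorem~\ref{intro:graph} runs as follows. The vertices of the
graph sit at the points $y_v$ of the circle $\RR/\ZZ$. Moving one vertex once
around the circle amounts to translating the polynomial weight. Every polynomial
is the difference of two such translates, so every graph sum is the total change
of another graph sum during one turn. A change happens only when the moving
vertex passes another one, and it is a combination of graph sums with fewer
edges. In the end only loops are left, and a loop contributes a derivative of an
Eisenstein series.

\subsection*{Notation}
For even $k\geq2$ let $G_k=-\frac{B_k}{2k}+\sum_{w,h\geq1}w^{k-1}q^{wh}$. The
ring of quasimodular forms for $\mathrm{SL}(2,\ZZ)$ is $\QM=\CC[G_2,G_4,G_6]$.
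It contains $G_k$ in weight~$k$ and is stable under $D_q=q\,d/dq$, which raises
the weight by two (\cite{KZ}). We write $\QM_{\leq k}$ for the forms of
\emph{mixed weight at most~$k$}, that is, the sums of forms of weights $\leq k$.
The symbol $\one_A$ is $1$ if the condition~$A$ holds and $0$ otherwise.
Inequalities for tuples are meant entry by entry.

\section{Graph sums with polynomial weights}\label{sec:graph}

This section contains the whole of the main argument. All sums are formal power
series in~$q$.

\subsection{The graph sums}\label{sec:def}

Let $\Gamma=(V,E)$ be a finite directed graph. It may have loops and multiple
edges and need not be connected. A \emph{flow} is a tuple $w\in\ZZ^E$ such that,
at each vertex, the sum of the $w_e$ over the incoming edges equals the sum over
the outgoing edges. Choose \emph{positions} $y\in\RR^V$ that are pairwise
distinct modulo~$\ZZ$, and put $y_e=y_v-y_u$ for an edge $e$ from $u$ to~$v$. Let
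\[
\sigma(w,t)\;=\;\one_{w>0,\;t>0}-\one_{w<0,\;t<0}.
\]
For a complex polynomial $\varphi$ in the variables $(w_e,h_e)_{e\in E}$ we
define the \emph{graph sum}
\begin{equation}\label{eq:S}
S(\Gamma,y,\varphi)\;=\;\sum_{w\text{ flow}}\ \sum_{h\in\ZZ^E}
\varphi(w,h)\,q^{w\cdot h}\prod_{e\in E}\sigma(w_e,h_e+y_e).
\end{equation}
A flow satisfies $\sum_e w_ey_e=0$. In a non-zero term we therefore have
\begin{equation}\label{eq:finite}
w\cdot h\;=\;\sum_{e\in E}|w_e|\,|h_e+y_e|,
\end{equation}
with all factors non-zero. So each power of $q$ occurs only finitely often.

\begin{Thm}\label{thm:graph}
For all $\Gamma$, $y$ and $\varphi$ we have
$S(\Gamma,y,\varphi)\in\QM_{\leq\deg\varphi+|E|}$.
\end{Thm}

Signed flows, as in \cite[Section~1.3]{OP}, are a way of summing over
orientations. After reversing the edges with $w_e<0$, the sum~\eqref{eq:S} runs
over all orientations of~$\Gamma$ with positive widths $|w_e|$ and positive
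heights $|h_e+y_e|$. For even $m_e\geq0$, the polynomials
\[
\prod_e w_e^{m_e+1}\qquad\text{and}\qquad
\Bigl(\sum_e\frac{h_e+y_e}{w_e}\Bigr)\prod_e w_e^{m_e+1}
\]
thus give the ordinary and the Siegel-Veech weighted graph sums of \cite{GM}, up
to a factor~$2$ for each loop.

\subsection{A binomial identity}

The following lemma is Ehrhart reciprocity for a simplex.

\begin{Lemma}\label{lem:binom}
Let $r\geq1$ and let $\psi$ be a polynomial in $w_1,\dots,w_r$. Then
\[
W\;\longmapsto\sum_{\substack{w\in\ZZ^r\\ w_1+\dots+w_r=W}}
\bigl(\one_{w>0}-(-1)^r\one_{w\leq0}\bigr)\,\psi(w)
\]
is a polynomial function on all of $\ZZ$, of degree at most $\deg\psi+r-1$.
\end{Lemma}

\begin{proof}
By linearity we may take $\psi=\prod_i\binom{w_i-1}{a_i}$. The expansions of
$\bigl(\frac{x}{1-x}\bigr)^{a+1}$ at $x=0$ and at $x=\infty$ are
$\sum_{w>0}\binom{w-1}{a}x^w$ and $-\sum_{w\leq0}\binom{w-1}{a}x^w$. Multiply the
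expansions for $a=a_1,\dots,a_r$, at $0$ if $W>0$ and at $\infty$ if $W\leq0$,
and compare coefficients of~$x^W$. In both cases the sum equals
$\binom{W-1}{a_1+\dots+a_r+r-1}$.
\end{proof}

\subsection{Moving a vertex}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
We use induction on $|E|$.

\smallskip
\emph{Loops.} Suppose that all edges are loops. Then every $w$ is a flow and all
$y_e$ vanish. For a monomial~$\varphi$ the graph sum is a product over the edges
of series
\begin{equation}\label{eq:loop}
\sum_{w,h\in\ZZ}\sigma(w,h)\,w^ah^bq^{wh}=\bigl(1-(-1)^{a+b}\bigr)T_{a,b},
\qquad T_{a,b}=\sum_{w,h\geq1}w^ah^bq^{wh}.
\end{equation}
This is zero unless $a+b$ is odd. In that case $T_{a,b}$ equals
$D_q^{\min(a,b)}G_{|a-b|+1}$ up to an additive constant, so it lies in
$\QM_{\leq a+b+1}$, as required.

\smallskip
\emph{A full turn.} Otherwise, let $v$ be an endpoint of an edge that is not a
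loop. Let $y(s)$ be obtained from $y$ by adding $s$ to~$y_v$. Then
$y(s)_e=y_e+s\varepsilon_e$, where $\varepsilon\in\{0,\pm1\}^E$ is non-zero and
orthogonal to all flows. Substituting $h-\varepsilon$ for $h$ gives, for every
polynomial~$\psi$,
\begin{equation}\label{eq:turn}
S\bigl(\Gamma,y(1),\psi\bigr)\;=\;S\bigl(\Gamma,y,\psi(w,h-\varepsilon)\bigr).
\end{equation}
Choose $\psi$ with $\psi(w,h-\varepsilon)-\psi(w,h)=\varphi(w,h)$ and
$\deg\psi\leq\deg\varphi+1$. (In linear coordinates in which $\varepsilon$ is a
basis vector, this is the summation of a polynomial in one variable.) Then
\[
S(\Gamma,y,\varphi)\;=\;S(\Gamma,y(1),\psi)-S(\Gamma,y(0),\psi).
\]
The function $s\mapsto S(\Gamma,y(s),\psi)$ is locally constant on $[0,1]$,
except at the finitely many moments when $v$ meets another vertex~$u$
modulo~$\ZZ$. It suffices to show that each jump lies in
$\QM_{\leq\deg\psi+|E|-1}$.

\smallskip
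\emph{A jump.} Let $y$ now denote the positions at such a moment, and $y^-$
and~$y^+$ those just before and just after. Let $E_0$ be the set of edges joining
$u$ and~$v$. We may assume that $y_u=y_v$, by~\eqref{eq:turn}. We may also assume
that all edges of $E_0$ point from $u$ to~$v$, since reversing $e$ amounts to
changing the signs of $w_e$, $h_e$ and~$\psi$. Neither step changes $\deg\psi$.

The sums $S^\pm=S(\Gamma,y^\pm,\psi)$ differ only in the factors belonging to
the edges $e\in E_0$. We compare both with a third sum~$S^*$, these factors being
\begin{align*}
&\sigma(w_e,h_e)+\one_{h_e=0,\;w_e>0}&&\text{in }S^+,\\
&\sigma(w_e,h_e)-\one_{h_e=0,\;w_e\leq0}&&\text{in }S^*,\\
&\sigma(w_e,h_e)-\one_{h_e=0,\;w_e<0}&&\text{in }S^-.
\end{align*}
The second line is the third minus $\one_{w_e=h_e=0}$. Multiplying out gives
\begin{equation}\label{eq:delete}
S^*-S^-\;=\sum_{\emptyset\neq J\subseteq E_0}(-1)^{|J|}\,
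S\bigl(\Gamma\setminus J,\;y^-,\;\psi|_{w_J=h_J=0}\bigr),
\end{equation}
where $\Gamma\setminus J$ is $\Gamma$ with the edges in $J$ removed. Multiplying
out the first two lines shows that $S^+-S^*$ is the sum over
$\emptyset\neq J\subseteq E_0$ of
\[
\sum_{\substack{w\text{ flow}\\ h\in\ZZ^E,\ h_J=0}}
\bigl(\one_{w_J>0}-(-1)^{|J|}\one_{w_J\leq0}\bigr)\,\psi(w,h)
\prod_{e\notin J}\sigma(w_e,h_e+y_e)\,q^{w_eh_e}.
\]
Let $\Gamma/J$ be obtained from $\Gamma\setminus J$ by identifying $u$ and~$v$.
Its positions~$y$ are pairwise distinct modulo~$\ZZ$. A flow on $\Gamma$ is the
same as a flow on $\Gamma/J$ together with a tuple $w_J$ whose sum is~$W$, the
net outflow from $v$ along the edges outside~$J$. This description and
\eqref{eq:finite} for $\Gamma/J$ show that the sums above are finite for each
power of~$q$. Since $W$ is a linear form in the $w_e$ with $e\notin J$,
Lemma~\ref{lem:binom} turns the sum over $w_J$ into a polynomial $\psi_J$ in the
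remaining variables, with $\deg\psi_J\leq\deg\psi+|J|-1$. Hence
\begin{equation}\label{eq:contract}
S^+-S^*\;=\sum_{\emptyset\neq J\subseteq E_0}S(\Gamma/J,\,y,\,\psi_J).
\end{equation}
The graphs in \eqref{eq:delete} and \eqref{eq:contract} have $|E|-|J|$ edges. By
induction, all terms on the right hand sides lie in $\QM_{\leq\deg\psi+|E|-1}$.
\end{proof}

Neither deletion nor contraction increases the first Betti number
$b_1(\Gamma)$. So the proof also shows that $S(\Gamma,y,\varphi)$ is a linear
combination of products of at most $b_1(\Gamma)$ series $T_{a,b}$ with $a+b$ odd.

\section{Constant terms of quasi-elliptic functions}\label{sec:CT}

We first recognize constant terms of products as graph sums, which proves
Theorem~\ref{thm:wp}. We then show that these products span the spaces in
Theorem~\ref{thm:Q}.

\subsection{Products of Weierstrass functions}

Let $Z=-\frac1{2\pi i}\frac{\partial}{\partial z}\log\theta$, where
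$\theta(z;\tau)$ is the odd Jacobi theta function, and let
$Z_m=\bigl(\frac1{2\pi i}\frac{\partial}{\partial z}\bigr)^mZ$. We use the
classical formulas (see e.g.\ \cite{Weil})
\begin{equation}\label{eq:classical}
Z(z)=\frac12+\sum_{w\neq0}\frac{\zeta^w}{1-q^w}\quad(|q|<|\zeta|<1),
\qquad \frac{\wp(z)}{(2\pi i)^2}=Z_1(z)-2G_2,
\end{equation}
where $\zeta=e^{2\pi iz}$, and $Z(z+\tau)=Z(z)+1$. Expanding the geometric series
gives, for $z=x+\tau t$ with $x\in\RR$ and $t\in\RR\setminus\ZZ$, the absolutely
convergent series
\begin{equation}\label{eq:fourier}
Z_m(z)\;=\;\one_{m=0}\bigl(\lfloor t\rfloor+\tfrac12\bigr)
+\sum_{w,h\in\ZZ}\sigma(w,h+t)\,w^m q^{wh}\zeta^w .
\end{equation}
We give $Z_m$ the weight $m+1$.

\begin{Prop}\label{prop:products}
Let $f$ be a polynomial in the $Z_m(z_i-z_j)$, $i\neq j$, with coefficients
in~$\QM$ and of total weight at most~$k$. Then $[\zeta^0]_y\,f\in\QM_{\leq k}$.
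\end{Prop}

\begin{proof}
By linearity it suffices to treat a product of the double series
in~\eqref{eq:fourier}. Let $\Gamma$ have the vertices $1,\dots,n$ and an edge $e$
from $j$ to $i$ for each factor coming from $Z_{m_e}(z_i-z_j)$. The integral of
$\prod_e(\zeta_i/\zeta_j)^{w_e}$ is $1$ if $w$ is a flow and $0$ otherwise. So
the constant term is $S(\Gamma,y,\prod_ew_e^{m_e})$. By Theorem~\ref{thm:graph}
it is quasimodular of mixed weight at most $\sum_e(m_e+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
By \eqref{eq:classical}, $\wp^{(m)}$ is a constant multiple of
$Z_{m+1}-2G_2\one_{m=0}$, which has weight $m+2$. Apply
Proposition~\ref{prop:products}.
\end{proof}

\subsection{Quasi-elliptic quasimodular forms}\label{sec:axioms}

Let $\Delta_j$ be the difference operator with step $\tau$ in the
variable~$z_j$. For
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}(2,\ZZ)$
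we write $\lambda=c\tau+d$ and $f_\gamma(z;\tau)=f(z/\lambda;\gamma\tau)$.

\begin{Defi}[{\cite[Definition~5.5]{GM}}]\label{def:Q}
For $n\geq0$ and $k\in\ZZ$, the space $\cQ_n^{(k)}$ consists of the meromorphic
functions $f$ on $\CC^n\times\HH$ with the following properties.
\begin{enumerate}
\item[i)] The poles of $f$ lie on the divisors $z_i-z_j\in\ZZ+\tau\ZZ$, $i\neq j$.
\item[ii)] For each $j$, the function $f$ is $1$-periodic in $z_j$ and is
annihilated by a power of~$\Delta_j$.
\item[iii)] There is a polynomial $F(X)=\sum_if_i(z;\tau)X^i$ with
$f_\gamma=\lambda^kF(c/\lambda)$ for all~$\gamma$. Its coefficients
$f_0=f,f_1,\dots$ are meromorphic, and holomorphic at the cusp.\footnote{That is,
bounded as $\operatorname{Im}\tau\to\infty$, locally uniformly in $z$ away from
the divisors $z_i-z_j\in\ZZ$. As usual we understand the holomorphy of the $f_i$
in $\tau$, like that of~$f$, to include the cusp. This is necessary already for
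$n=0$, to exclude functions such as $(D_qG_4)/\eta^{24}$.}
\end{enumerate}
\end{Defi}

The $f_i$ again satisfy i), because Lagrange interpolation recovers them from
finitely many~$f_\gamma$. In particular $\cQ_0^{(k)}$ is the space of
quasimodular forms of weight~$k$. The three conditions are preserved by products,
the weights adding up. The classical law $Z_\gamma=\lambda Z-cz$ and its
derivatives show that $Z_m(z_i-z_j)\in\cQ_n^{(m+1)}$.

\begin{Lemma}\label{lem:stable}
Let $n\geq2$ and $f\in\cQ_n^{(k)}$.
\begin{enumerate}
\item[a)] For $j<n$, the coefficient of $t^m$ in the Laurent expansion of
$f|_{z_n=z_j+t}$ lies in $\cQ_{n-1}^{(k+m)}$.
\item[b)] If $\Delta_n^{r+1}f=0$, then $g=\Delta_n^rf$ lies in $\cQ_n^{(k-r)}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
a) Locally $f$ is a holomorphic function divided by a product of equations of the
divisors in~i), so its coefficients satisfy~i). Translating $z_j$ by $\tau$ in a
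coefficient corresponds to translating both $z_j$ and $z_n$ in~$f$. A product of
commuting unipotent operators is unipotent, which gives~ii). For iii), compare
the coefficients of $t^m$ in $f_\gamma=\lambda^kF(c/\lambda)$, and use Cauchy's
estimate at the cusp.

b) Only iii) needs an argument. Write $\Delta=\Delta_n$ and let $\nabla$ be the
difference operator with step $1$ in~$z_n$. For integers $s,s'$, translating
$z_n$ by $s'+s\tau$ turns $f$ into a polynomial in $s$ with top term $g\,s^r/r!$.
Since $\tau/\lambda=-b+d\,\gamma\tau$ and $1/\lambda=a-c\,\gamma\tau$, it follows
that
\[
\Delta^i\nabla^{r-i}f_\gamma\;=\;d^i(-c)^{r-i}g_\gamma\qquad(0\leq i\leq r).
\]
Hence $G=(\Delta-\tau\nabla)^rF$ satisfies $g_\gamma=\lambda^{k-r}G(c/\lambda)$.
The case $i=0$ gives $\nabla^rF(X)=(-X)^rG(X)$ for all $X=c/\lambda$, and thus
identically. So the coefficients of $G$ are holomorphic at the cusp.
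\end{proof}

The next statement is a form of \cite[Proposition~5.7]{GM}. As there, it rests on
the classical decomposition of an elliptic function into its principal parts.

\begin{Prop}\label{prop:generate}
Every $f\in\cQ_n^{(k)}$ is a polynomial in the $Z_m(z_i-z_j)$ with coefficients
in $\QM$, of total weight~$k$.
\end{Prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. For $n=1$ the function $f$
is entire in $z_1$, and $\Delta_1$ multiplies its $w$-th Fourier coefficient by
$q^w-1$. By ii) it is independent of~$z_1$, so it lies in $\cQ_0^{(k)}$.

Let $n\geq2$. With $r$ and $g$ as in Lemma~\ref{lem:stable}\,b), the function $g$
is elliptic in~$z_n$, and $f-Z(z_n-z_1)^rg/r!\in\cQ_n^{(k)}$ is annihilated
by~$\Delta_n^r$. By induction on $r$ we may therefore assume that $f$ is elliptic
in~$z_n$.

The principal part of $Z_m(t)$ at $0$ is a non-zero constant times $t^{-m-1}$. By
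Lemma~\ref{lem:stable}\,a) there are finitely many
$c_{j,m}\in\cQ_{n-1}^{(k-m-1)}$ such that
\[
R\;=\;f-\sum_{j<n}\sum_{m\geq0}c_{j,m}\,Z_m(z_n-z_j)\;\in\;\cQ_n^{(k)}
\]
has no pole along any of the divisors $z_n=z_j$. As a function of $z_n$, the
derivative $\partial R/\partial z_n$ is elliptic without poles, hence constant.
Being $1$-periodic, $R$ is independent of~$z_n$. So $R\in\cQ_{n-1}^{(k)}$ by
Lemma~\ref{lem:stable}\,a) with $m=0$. The induction hypothesis applies to $R$
and to the~$c_{j,m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
Combine Propositions~\ref{prop:generate} and~\ref{prop:products}.
\end{proof}

\section{Torus covers and Siegel-Veech weight}\label{sec:covers}

For completeness we derive the counting results \cite[Theorems~1.2--1.4]{GM} from
Theorem~\ref{thm:graph}. The passage from covers to graphs by Wick's formula is
standard, compare \cite{Dij}, \cite{BGM} and \cite{HM}.

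A \emph{ramification profile} is a tuple $\Pi=(\mu^{(1)},\dots,\mu^{(n)})$ of
partitions. We omit parts equal to one and put
$\wt(\Pi)=\sum_i\bigl(|\mu^{(i)}|+\ell(\mu^{(i)})\bigr)$. Let $N(\Pi)$ count, with
weight $q^d/d!$, the tuples $(\alpha,\beta,\gamma_1,\dots,\gamma_n)$ in the
symmetric groups $S_d$ such that
$\beta\alpha\beta^{-1}=\alpha\gamma_1\cdots\gamma_n$ and the non-trivial cycles
of $\gamma_i$ have lengths~$\mu^{(i)}$. Let $c_p(\Pi)$ be the same count with the
additional \emph{Siegel-Veech weight} $\sum_j\nu_j^p$, where $\nu\vdash d$ is the
cycle type of~$\alpha$. A superscript $\circ$ restricts the count to transitive
tuples, that is, to connected covers.

\begin{Thm}[\cite{EO}, \cite{CMZ}, \cite{GM}]\label{thm:covers}
If $\wt(\Pi)>0$ and $p\geq-1$ is odd, then
$N^\circ(\Pi)\in\QM_{\leq\wt(\Pi)}$ and
$c_p^\circ(\Pi)\in\QM_{\leq\wt(\Pi)+p+1}$.
\end{Thm}

We need two published facts. Identify the sum of the centers of the group
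algebras $\QQ[S_d]$ with $\QQ[x_1,x_2,\dots]$, where $\deg x_w=w$, by sending a
permutation of cycle type $\nu$ to $x_\nu=\prod_jx_{\nu_j}$. Let $F_\mu$ be the
operator of multiplication by the sum of all permutations whose non-trivial
cycles have lengths~$\mu$. First, $F_\mu$ is a polynomial of weight at most
$|\mu|+\ell(\mu)$ in the operators $Q_l$ of multiplication by the completed
$l$-cycles, where $Q_l$ has weight $l+1$ (\cite{KO}, \cite{IO}). Second, by
\cite[Theorem~5.2]{SSZ} and in the normalization used there,
\begin{equation}\label{eq:cutjoin}
\sum_{l\geq1}Q_l\,t^l\;=\;\frac1{\varsigma(t)}\sum_{m\geq1}\frac1{m!}
\sum_{\substack{w_1+\dots+w_m=0\\ w_i\neq0}}\ \prod_{i=1}^m
\frac{\varsigma(w_it)}{w_i}\ \nop{a_{w_1}\cdots a_{w_m}}\,.
\end{equation}
Here $\varsigma(t)=e^{t/2}-e^{-t/2}$, we put $a_{-w}=x_w$ and
$a_w=w\,\partial/\partial x_w$ for $w>0$, and the colons move the derivatives to
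the right. In particular, the coefficient of $\nop{a_{w_1}\cdots a_{w_m}}$ in
$Q_l$ is a polynomial in the $w_i$ of degree at most $l+1-m$.

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
Let $F_\Pi=\prod_iF_{\mu^{(i)}}$ and
$\langle A\rangle=\Tr(q^{\deg}A)/\Tr(q^{\deg})$. The number of tuples in which
$\alpha$ has type $\nu$ is $d!$ times the diagonal entry of $F_\Pi$ at~$x_\nu$.
As $p$ is odd, the operator $B_p=\frac12\sum_{w\neq0}w^{p-1}\nop{a_wa_{-w}}$
multiplies $x_\nu$ by $\sum_j\nu_j^p$. Therefore
\[
N(\Pi)=N(\emptyset)\langle F_\Pi\rangle\qquad\text{and}\qquad
c_p(\Pi)=N(\emptyset)\langle B_pF_\Pi\rangle .
\]

Commuting one factor around the trace gives Wick's formula: the bracket of a
product of the $a_w$ is the sum, over all pairings of the factors, of the products
of the brackets of the pairs. Only pairs with opposite indices contribute, and
for $0<t<1$ we have
\[
\langle a_wa_{-w}\rangle=\frac{w}{1-q^w}=\sum_{h\in\ZZ}\sigma(w,h+t)\,wq^{wh},
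\qquad
\langle\,\nop{a_wa_{-w}}\,\rangle=\sum_{h\in\ZZ}\sigma(w,h)\,wq^{wh}.
\]
Regard the factors of $Q_{l_1}\cdots Q_{l_r}$ as vertices at positions
$0<y_1<\dots<y_r<1$, and the pairs as edges directed from left to right. By
\eqref{eq:cutjoin}, the bracket $\langle Q_{l_1}\cdots Q_{l_r}\rangle$ is a finite
sum of graph sums, in which $\varphi$ is $\prod_ew_e$ times the coefficients
attached to the vertices. If $m_v$ is the valency of~$v$, then
\[
\deg\varphi+|E|\;\leq\;\sum_v(l_v+1-m_v)+2|E|\;=\;\sum_v(l_v+1).
\]
Theorem~\ref{thm:graph} now gives $\langle F_\Pi\rangle\in\QM_{\leq\wt(\Pi)}$.

The operator $B_p$ adds a vertex of valency two. In
$C_\Pi=\langle B_pF_\Pi\rangle-\langle B_p\rangle\langle F_\Pi\rangle$ the
pairings with a loop at this vertex cancel. In the other pairings its two edges
contribute $\pm w^2$, which turns $w^{p-1}$ into a polynomial even for $p=-1$.
The same count of degrees gives $C_\Pi\in\QM_{\leq\wt(\Pi)+p+1}$.

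Finally, let $t^\Pi$ be the monomial with a factor $t_{i,k}$ for each part $k$
of~$\mu^{(i)}$. Decompose the covers into connected components. Since the
Siegel-Veech weight is additive, the exponential formula gives
\[
\sum_{\Pi\neq\emptyset}N^\circ(\Pi)t^\Pi=\log\sum_\Pi\langle F_\Pi\rangle t^\Pi,
\qquad
\sum_{\Pi\neq\emptyset}c_p^\circ(\Pi)t^\Pi
=\frac{\sum_\Pi C_\Pi\,t^\Pi}{\sum_\Pi\langle F_\Pi\rangle t^\Pi}.
\]
The theorem follows because $\wt$ is additive under products of the~$t^\Pi$.
\end{proof}

For $\Pi=((2),\dots,(2))$, the contribution of a single labeled trivalent graph
$\Gamma$ counts tropical covers with multiplicity $\prod_e|w_e|$ (\cite{BBBM}). Up
to a constant factor it is $S(\Gamma,y,\prod_ew_e)$. So it is itself quasimodular,
of mixed weight at most $2|E|=3n=\wt(\Pi)$.

\section{Examples}

We run the proof of Theorem~\ref{thm:graph} on two constant terms that are
computed by other means in \cite{GM}. In both, $\Gamma$ has two vertices, all edges
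point from $u$ to~$v$, and $-1<y_v-y_u<0$. Thus $\varepsilon=(1,\dots,1)$ and there
is a single jump.

\subsection{Two simple branch points}

Take three edges, $\varphi=w_1w_2w_3$ and $\psi=-\frac13(h_1+h_2+h_3)\varphi$. The
terms in \eqref{eq:delete} vanish, and so does $\psi_{\{1,2,3\}}$. The sum in
Lemma~\ref{lem:binom} for $w_1w_2$ is $(W^3-W)/6$, so that
\[
\psi_{\{1\}}=\tfrac13(h_2+h_3)(w_2+w_3)w_2w_3,\qquad
\psi_{\{1,2\}}=\tfrac1{18}h_3(w_3^4-w_3^2).
\]
Each type occurs three times, and \eqref{eq:loop} gives
\[
S(\Gamma,y,\varphi)=8\,T_{1,0}T_{2,1}+\tfrac13(T_{4,1}-T_{2,1})
=8G_2\,D_qG_2+\tfrac13D_qG_4 .
\]
Dividing by the six permutations of the edges we obtain
$N^\circ((2),(2))=2q^2+16q^3+60q^4+\cdots$, in agreement with
\cite[Section~9.2]{GM}.

\subsection{A constant term of mixed weight}

Take two edges, $\varphi=1$ and $\psi=-h_1$. The terms in \eqref{eq:delete} vanish
again. In \eqref{eq:contract} only $\psi_{\{2\}}=-h_1$ is non-zero, so the graph
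sum is $-2T_{1,0}=-2G_2-\frac1{12}$. The constants in \eqref{eq:fourier}
add~$\frac14$. Hence $Z(z_v-z_u)^2$ has constant term $-2G_2+\frac16$, the value
listed after \cite[Proposition~5.9]{GM}.

\end{document}
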